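\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\begin{center}
{\large\bf Sharp Conditions for the Hurwitz Stability\\ of Generalized Tur\'an Expressions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Gao and Liu proved that the generalized Tur\'an expressions of the generalized Narayana polynomials $N_n^{(r)}(z)$ are stable for $r>1/2$. We find the exact range: all these expressions are weakly Hurwitz stable if and only if $r\ge0$, and all are generalized stable if and only if $r>0$. The proof rests on a disk inclusion for Tur\'an quotients of Gegenbauer polynomials. This inclusion also strengthens a computer-assisted inequality of Ding, Newton and Zeng, and its proof needs no computer. For interlacing sequences of Eulerian type, we remove three of the four parameter conditions of Gao and Liu, and show that the remaining one is necessary outside two degenerate cases.

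\medskip
\noindent\emph{AMS Classification 2020:} 26C10, 05A20, 33C45

\section{Introduction}

A real polynomial is weakly Hurwitz stable if it has no zero with positive real part. It is generalized stable, in the terminology of Zhu \cite{Zhu}, if it has no zero in
\[
\HH=\{z\in\mathbb C:\Re z\ge0,\ z\ne0\}.
\]
The zero polynomial is counted as stable in both senses. This paper is motivated by two stability theorems of Gao and Liu \cite{GL}. The first concerns sequences of Eulerian type, given by $E_0(z)=1$ and
\begin{equation}\label{eq:E}
E_n(z)=[a_1n+a_2+(b_1n+b_2)z]E_{n-1}(z)+z(a_3+b_3z)E_{n-1}'(z)
\end{equation}
with real parameters. The second concerns the generalized Narayana polynomials, given by $N_0^{(r)}(z)=1$, $N_1^{(r)}(z)=z$ and
\begin{equation}\label{eq:N}
(n+2r)N_{n+1}^{(r)}(z)=(2n+2r-1)(1+z)N_n^{(r)}(z)-(n-1)(1-z)^2N_{n-1}^{(r)}(z)
\end{equation}
for $n\ge1$. The Narayana polynomials are the case $r=1$, while $N_{n+1}^{(0)}(z)/z=\sum_k\binom nk^2z^k$ is the Narayana polynomial of type $B$. Our aim is to find the parameter ranges in which these two theorems hold.

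We begin with some background. The Tur\'an expressions of a sequence $(f_n)_{n\ge0}$ are the polynomials $f_n^2-f_{n-1}f_{n+1}$. Their stability was first considered by Fisk \cite{Fisk}. It was established for many sequences with first-order differential recurrences by Chasse, Grabarek and Visontai \cite{CGV}, Zhu \cite{Zhu}, and Ding and Zhu \cite{DZ}; see Shi \cite{Shi} for a higher-order version. Liu and Yan \cite{LY} studied the strong Tur\'an expressions $f_mf_n-f_{m-1}f_{n+1}$, and conjectured their stability for the Eulerian and Narayana polynomials.

Gao and Liu proved these conjectures in a wider setting. For partitions $\lambda,\mu$ of the same integer, write $\lambda\unrhd\mu$ if $\lambda_1+\dots+\lambda_j\ge\mu_1+\dots+\mu_j$ for all $j$. The corresponding generalized Tur\'an expression is
\[
\T_{\lambda,\mu}(f;z)=\prod_{i=1}^s f_{\mu_i}(z)-\prod_{i=1}^s f_{\lambda_i}(z),
\]
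where $s$ is the larger of the two lengths and the shorter partition is padded with zeros. For real-rooted $f,g$ with $\deg g=\deg f+1$, write $f\preceq g$ if the zeros of $f$ weakly interlace those of $g$. Suppose that each $E_n$ has degree $n$ and nonnegative coefficients, and that $E_n\preceq E_{n+1}$. Then \cite[Theorem 1.3]{GL} gives the generalized stability of all $\T_{\lambda,\mu}(E;z)$ under the conditions
\begin{equation}\label{eq:old}
a_1\ge0,\qquad a_1+a_3\ge0,\qquad a_1+2a_3\ge0,\qquad b_1\ge|b_3|,
\end{equation}
which come from \cite{Zhu}. The same conclusion holds for $\T_{\lambda,\mu}(N^{(r)};z)$ when $r>1/2$ \cite[Theorem 1.4]{GL}. The proof of the latter uses a monotonicity of recurrence coefficients that fails for $0\le r<1/2$.

More recently, Ding, Newton and Zeng \cite{DNZ} treated the Gegenbauer polynomials $C_n^{(\nu)}(x)$ in their standard normalization. By computer-assisted arguments they proved that
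\begin{equation}\label{eq:DNZ}
|C_{n-1}^{(\nu)}(x)C_{n+1}^{(\nu)}(x)|\le|C_n^{(\nu)}(x)|^2\qquad(|x|\ge1)
\end{equation}
for $\nu\ge3/2$, and that the reverse inequality holds for $0<\nu\le1/2$. The polynomials $N_n^{(r)}$ correspond instead to
\[
G_n^{(r)}(x)=C_n^{(\nu)}(x)/C_n^{(\nu)}(1),\qquad \nu=r+\tfrac12.
\]
The two normalizations agree at $\nu=1/2$, so \cite[Theorem 1.4]{DNZ} yields weak Hurwitz stability for $r=0$. These results leave out the range $0<r\le1/2$.

Our main results are the following.

\begin{thm}\label{thm:E}
Let $(E_n(z))_{n\ge0}$ satisfy \eqref{eq:E}. Suppose that each $E_n$ has degree $n$ and nonnegative coefficients, and that $E_n\preceq E_{n+1}$ for all $n\ge0$.
\begin{enumerate}
\item[(i)] If $a_1\ge0$, then $\T_{\lambda,\mu}(E;z)$ is generalized stable for all $\lambda\unrhd\mu$.
\item[(ii)] Suppose that $a_1<0$, that some $E_n$ is not a monomial, and that we do not have $b_3=-b_1>0$. Then some $\T_{\lambda,\mu}(E;z)$ with $\lambda\unrhd\mu$ is not weakly Hurwitz stable.
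\end{enumerate}
\end{thm}

The next theorem covers every real $r$ for which \eqref{eq:N} determines the sequence.

\begin{thm}\label{thm:N}
Let $r$ be real with $2r\notin\{-1,-2,\ldots\}$.
\begin{enumerate}
\item[(i)] If $r>0$, then $\T_{\lambda,\mu}(N^{(r)};z)$ is generalized stable for all $\lambda\unrhd\mu$.
\item[(ii)] If $r=0$, then $\T_{\lambda,\mu}(N^{(r)};z)$ is weakly Hurwitz stable for all $\lambda\unrhd\mu$. For $\lambda\ne\mu$ its only possible zeros in $\HH$ are $\pm i$, and these occur for $\lambda=(4,2)$, $\mu=(3,3)$.
\item[(iii)] If $r<0$, then some $\T_{\lambda,\mu}(N^{(r)};z)$ with $\lambda\unrhd\mu$ is not weakly Hurwitz stable.
\end{enumerate}
\end{thm}

We derive Theorem~\ref{thm:N} from two bounds on the rational functions
\[
S_n^{(r)}(x)=n(n+2r+1)\left(\frac{G_{n-1}^{(r)}(x)G_{n+1}^{(r)}(x)}{G_n^{(r)}(x)^2}-1\right).
\]

\begin{thm}\label{thm:S}
Let $n\ge1$ and $|x|\ge1$, where $x\ne\pm1$ and $x=\infty$ is allowed.
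\begin{enumerate}
\item[(i)] If $r\ge1$, then $|S_n^{(r)}(x)-r|\le r$, with equality only when $r=n=1$ and $|x|=1$.
\item[(ii)] If $r\ge0$, then $\Re S_n^{(r)}(x)>0$, except that $S_2^{(0)}(\pm i)=0$.
\end{enumerate}
\end{thm}

Part (i) strengthens \eqref{eq:DNZ}; see Corollary~\ref{cor:DNZ}. It is also what takes us below $r=1/2$. Differentiation raises the parameter by one, and we deduce part (ii) at $r$ from part (i) at $r+1$.

Section~\ref{sec:pre} recalls the criterion of Gao and Liu and adds a converse. Section~\ref{sec:E} proves Theorem~\ref{thm:E}, and Section~\ref{sec:N} proves Theorems~\ref{thm:S} and~\ref{thm:N}.

\section{Preliminaries}\label{sec:pre}

This section reduces both stability and instability to the size of the quotients
\[
\Q_n(f;z)=\frac{f_{n-1}(z)f_{n+1}(z)}{f_n(z)^2},\qquad n\ge1.
\]
Here $(f_n)_{n\ge0}$ is a sequence of real polynomials without zeros in $\HH$. The first statement is due to Gao and Liu \cite[Lemma 2.1 and Proposition 2.2]{GL}. We include a short proof.

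\begin{prop}\label{prop:GL}
If $\lambda\unrhd\mu$, then
\begin{equation}\label{eq:prod}
\prod_{i=1}^s\frac{f_{\lambda_i}(z)}{f_{\mu_i}(z)}=\prod_{j\ge1}\Q_j(f;z)^{d_j}
\end{equation}
with nonnegative integers $d_j$, which are not all zero if $\lambda\ne\mu$. Hence $\T_{\lambda,\mu}(f;z)$ is generalized stable if each $\Q_j(f;z)$ is either identically $1$ or of modulus greater than $1$ throughout $\HH$.
\end{prop}

\begin{proof}
Write $t_+=\max(t,0)$. Since $f_k=f_0(f_1/f_0)^k\prod_{j\ge1}\Q_j^{(k-j)_+}$, we obtain \eqref{eq:prod} with $d_j=\sum_i(\lambda_i-j)_+-\sum_i(\mu_i-j)_+$. The first sum equals $\max_{p\ge0}(\lambda_1+\dots+\lambda_p-pj)$, so dominance gives $d_j\ge0$. These sums and $|\lambda|$ determine $\lambda$, so some $d_j$ is positive if $\lambda\ne\mu$. Under the last hypothesis, the product in \eqref{eq:prod} is either identically $1$ or different from $1$ throughout $\HH$.
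\end{proof}

The converse below will be used to prove instability.

\begin{lem}\label{lem:conv}
Suppose that, for some $k\ge1$, the function $|\Q_k(f;z)|$ takes values both below and above $1$ on $\HH$. Then some $\T_{\lambda,\mu}(f;z)$ with $\lambda\unrhd\mu$ is not weakly Hurwitz stable.
\end{lem}

\begin{proof}
By continuity, both kinds of values are taken in the open right half-plane. The image of this half-plane under $\Q_k$ is open and connected, so it contains an arc of the unit circle. Hence $\Q_k(f;z_0)^d=1$ for some integer $d\ge1$ and some $z_0$ with $\Re z_0>0$. For $\lambda=((k+1)^d,(k-1)^d)$ and $\mu=(k^{2d})$, where exponents denote multiplicities, we have $\T_{\lambda,\mu}=f_k^{2d}(1-\Q_k^d)$. This polynomial is nonzero and vanishes at $z_0$.
\end{proof}

\section{Eulerian-type polynomials}\label{sec:E}

The purpose of this section is to prove Theorem~\ref{thm:E}, whose general hypotheses we now assume. As in \cite{Zhu,GL}, we start from partial fractions. The zeros of $E_n$ are real and nonpositive. After cancelling common factors, $E_{n-1}\preceq E_n$ gives
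\begin{equation}\label{eq:pf}
h_n(z):=\frac{E_{n-1}(z)}{E_n(z)}=\sum_j\frac{c_j}{z+g_j},\qquad c_j>0,\quad g_j\ge0,
\end{equation}
with distinct $g_j$; see \cite[Lemma 1.20]{Fisk}. The additional ingredient is that the next relation, $E_n\preceq E_{n+1}$, restricts the position of the $g_j$. Put
\[
A=a_1+a_3,\qquad B=b_1+b_3,\qquad u_n=\lim_{z\to0}\frac{E_n(z)}{E_{n-1}(z)}.
\]

\begin{lem}\label{lem:signs}
The following statements hold.
\begin{enumerate}
\item[(a)] $B\ge0$.
\item[(b)] If $E_n(-g)=0$ and $g>0$, then $a_3-b_3g\ge0$.
\item[(c)] Each $u_n$ is finite and nonnegative. If $u_n>0$, then $u_{n+1}=u_n+a_1$. If $u_n=0$, then $u_{n+1}=A$, and hence $A\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
The ratio of the leading coefficients of $E_n$ and $E_{n-1}$ is $Bn+b_2-b_3$. It is positive for all $n\ge1$, which proves (a).

By \eqref{eq:pf}, the function $E_{n+1}/E_n=1/h_{n+1}$ maps the upper half-plane into itself. Its residue at any real point is therefore nonpositive. If $-g$ is a zero of $E_n$ of multiplicity $k$, then \eqref{eq:E} shows that the residue there is $-kg(a_3-b_3g)$. This proves (b).

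Let $o_n$ be the order of vanishing of $E_n$ at $0$. By \eqref{eq:E}, $u_n=a_1n+a_2+a_3o_{n-1}$. This number is nonnegative because the coefficients are. If $u_n>0$, then $o_n=o_{n-1}$. If $u_n=0$, then $h_n$ has a pole at $0$, which is simple by \eqref{eq:pf}, so $o_n=o_{n-1}+1$. This proves (c).
\end{proof}

With these signs available, we can prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:E}]
By \eqref{eq:E},
\[
\frac{E_{n+1}}{E_n}-\frac{E_n}{E_{n-1}}=a_1+b_1z-z(a_3+b_3z)\frac{h_n'}{h_n}.
\]
Multiply by $h_n$, insert \eqref{eq:pf}, and write $a_3+b_3z=b_3(z+g_j)+(a_3-b_3g_j)$. This gives
\begin{equation}\label{eq:QE}
\Q_n(E;z)-1=\sum_jc_j\left(\frac{a_1}{z+g_j}+\frac{Bz}{z+g_j}+\frac{(a_3-b_3g_j)z}{(z+g_j)^2}\right).
\end{equation}

(i) For $g>0$, the three functions
\[
\frac1{z+g},\qquad \frac z{z+g}=\frac1{1+g/z},\qquad \frac z{(z+g)^2}=\frac1{z+2g+g^2/z}
\]
have positive real part on $\HH$. Their coefficients in \eqref{eq:QE} are nonnegative, by $a_1\ge0$ and Lemma~\ref{lem:signs}(a),(b). A term with $g_j=0$ equals $c_j(B+A/z)$. It occurs only when $u_n=0$, and then $A\ge0$.

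Thus $\Q_n-1$ is a nonnegative combination of $1/z$ and of functions with positive real part on $\HH$. Either it vanishes identically, or it is nonzero with nonnegative real part at every point of $\HH$. In the second case $|\Q_n|>1$ on $\HH$. Proposition~\ref{prop:GL} now gives (i).

(ii) Since $a_1<0$, Lemma~\ref{lem:signs}(c) shows that some $u_n$ vanishes, so $A\ge0$. If every $u_n$ vanished, then $z^n$ would divide $E_n$ for all $n$, and every $E_n$ would be a monomial. Hence $u_k>0$ for some $k$. For $n=k$, all $g_j$ in \eqref{eq:pf} are positive, and
\[
0\le\Q_k(E;0)=\frac{u_{k+1}}{u_k}<1.
\]
By Lemma~\ref{lem:conv}, it suffices to find a point of $\HH$ where $|\Q_k|>1$.

If $B>0$, any large positive $z$ will do, since $\Q_k\to1+B\sum_jc_j$. If $B=0$, then $b_1\ge0$ by hypothesis, and \eqref{eq:QE} becomes
\[
\Q_k(E;z)-1=\sum_jc_j\frac{(A+b_1g_j)z+a_1g_j}{(z+g_j)^2}.
\]
This is positive for large positive $z$ unless $A=b_1=0$. In that case
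\[
\Q_k(E;iy)=1+\frac{|a_1|}{y^2}\sum_jc_jg_j+O(y^{-3}),
\]
which has modulus greater than $1$ for large $y>0$.
\end{proof}

As an application, consider the ordered Bell polynomials, given by $F_0=1$ and $F_n=z\bigl((1+z)F_{n-1}\bigr)'$. Their parameters are $a_1=a_2=b_1=0$ and $a_3=b_2=b_3=1$, which violate \eqref{eq:old}. The following corollary extends the result of Liu and Yan \cite{LY} on their strong Tur\'an expressions.

\begin{cor}
The polynomial $\T_{\lambda,\mu}(F;z)$ is generalized stable for all $\lambda\unrhd\mu$.
\end{cor}

\begin{proof}
By induction and Rolle's theorem, $F_n$ has nonnegative coefficients, degree $n$ and $n$ simple zeros in $(-1,0]$, and $F_{n-1}\preceq F_n$. Apply Theorem~\ref{thm:E}(i).
\end{proof}

\begin{rem}
Interlacing cannot be omitted from Theorem~\ref{thm:E}(i). The parameters $(a_1,a_2,a_3,b_1,b_2,b_3)=(1,0,-1,0,1,1)$ give $E_n=n!(1+z+\dots+z^n)$, and $\T_{(4,2),(4,1,1)}=-(1+z^2)E_4$ vanishes at $e^{2\pi i/5}$.

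Both exclusions in (ii) are also needed. If every $E_n$ is a monomial, stability is trivial. The parameters $(-1,2,1,-1,2,1)$ give $E_n=z^{n-1}(1+z)$ for $n\ge1$. Here $\Q_1=z/(1+z)$ and all other $\Q_n$ equal $1$, so \eqref{eq:prod} gives stability. We do not classify the boundary case $a_1<0$, $b_3=-b_1>0$.
\end{rem}

\section{Generalized Narayana polynomials}\label{sec:N}

In this section we prove Theorem~\ref{thm:S} and deduce Theorem~\ref{thm:N}. Until the proof of Theorem~\ref{thm:N}(iii) we assume $r\ge0$, and we write
\[
\nu=r+\tfrac12,\qquad \Lambda=n(n+2\nu),\qquad G_n=G_n^{(r)},\qquad S_n=S_n^{(r)}.
\]
We use the following classical facts \cite[Sections 3.3 and 4.7]{Szego}. The polynomial $G_n$ has the parity of $n$, and its zeros $x_1,\dots,x_n$ are simple and lie in $(-1,1)$. We have $G_0=1$ and $G_1=x$. For $n\ge1$, the derivative $G_n'$ is a nonzero multiple of $G_{n-1}^{(r+1)}$, and
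\begin{gather}
(n+2\nu)G_{n+1}=2(n+\nu)xG_n-nG_{n-1},\label{eq:G1}\\
(x^2-1)G_n'=n(xG_n-G_{n-1})=(n+2\nu)(G_{n+1}-xG_n),\label{eq:G2}\\
(x^2-1)G_n''+(2\nu+1)xG_n'=\Lambda G_n.\label{eq:G3}
\end{gather}
For fixed $n\ge1$, put
\[
\rho=\frac{G_{n-1}}{G_n},\qquad L=(x^2-1)\frac{G_n'}{G_n}=n(x-\rho).
\]

We first record how $S_n$ varies with $x$, $r$ and $n$. Identities of this kind are familiar from work on Tur\'an's inequality on $[-1,1]$, such as \cite{Szasz,TN}. Recurrences equivalent to \eqref{eq:Srec} are also used in \cite{GL,DNZ}.

\begin{lem}\label{lem:id}
For $n\ge1$,
\begin{gather}
S_n=\Lambda(x^2-1)-2\nu xL-L^2=(x^2-1)L'-xL,\label{eq:SL}\\
(x^2-1)S_n'=2(1-\nu)xS_n-2L(S_n-\nu).\label{eq:Sode}
\end{gather}
For $n\ge2$,
\begin{gather}
\frac{\Lambda(x^2-1)}{L^2}\,S_n=2(r+1)-S_{n-1}^{(r+1)},\label{eq:Sshift}\\
\frac{n+\nu-1}{n}\,S_n=\nu(1-\rho^2)+\frac{n+\nu}{n+2\nu-1}\,\rho^2S_{n-1}.\label{eq:Srec}
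\end{gather}
\end{lem}

\begin{proof}
By \eqref{eq:G2}, $\Lambda+S_n=(nx-L)((n+2\nu)x+L)$, which is the first equality in \eqref{eq:SL}. By \eqref{eq:G3}, $(x^2-1)L'=\Lambda(x^2-1)-(2\nu-1)xL-L^2$, which gives the second. Differentiating the first equality and using the second, we get
\[
(x^2-1)S_n'=2x\Lambda(x^2-1)-2\nu(x^2-1)L-2(\nu x+L)(S_n+xL).
\]
Substituting $\Lambda(x^2-1)=S_n+2\nu xL+L^2$ yields \eqref{eq:Sode}.

Next put $\widehat L=(x^2-1)G_n''/G_n'$. By \eqref{eq:G3} and \eqref{eq:SL},
\[
\widehat L+(2\nu+1)x=\frac{\Lambda(x^2-1)}L,\qquad \widehat L+x=\frac{S_n}L+L.
\]
Replacing $(n,\nu)$ by $(n-1,\nu+1)$ changes $L$ to $\widehat L$ and $\Lambda$ to $\Lambda-2\nu-1$. Hence \eqref{eq:SL} gives
\[
S_{n-1}^{(r+1)}=\Lambda(x^2-1)+2\nu+1-(\widehat L+x)\bigl(\widehat L+(2\nu+1)x\bigr),
\]
and \eqref{eq:Sshift} follows.

Finally, \eqref{eq:G1} at the indices $n$ and $n-1$ gives
\begin{align}
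\frac{S_n}{n}&=2(n+\nu)x\rho-n\rho^2-(n+2\nu),\label{eq:Srho}\\
\frac{\rho^2S_{n-1}}{n+2\nu-1}&=2(n+\nu-1)x\rho-(n-1)\rho^2-(n+2\nu-1).\notag
\end{align}
Eliminating $x\rho$ proves \eqref{eq:Srec}.
\end{proof}

The function $S_n$ is even and has real coefficients. It is holomorphic on $|x|\ge1$, including $\infty$. It is nonconstant, since by \eqref{eq:SL} it has poles at the $x_j$. The maximum principle will therefore let us work on the unit circle.

To use \eqref{eq:Srec} in an induction, we need more than the bound $|\rho|\le1$. The next lemma controls $\Im\rho$ in terms of $1-|\rho|^2$. The quotients $w_j$ in its proof also appear in \cite{Shi}.

\begin{lem}\label{lem:rho}
Let $n\ge2$, $|x|=1$ and $x\ne\pm1$. Put $\delta=1-|\rho|^2$ and $M=2n+2\nu-1$. Then $\delta>0$ and
\[
4(n-1)(n+2\nu)(\Im\rho)^2\le(2\nu+3)M\delta+(n-2)^2\delta^2.
\]
\end{lem}

\begin{proof}
Let
\[
w_j=\frac{1-xx_j}{x-x_j}=x-\frac{x^2-1}{x-x_j},\qquad 1\le j\le n.
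\]
These numbers are distinct and have modulus $1$. As functions of $x$, they satisfy $(x^2-1)w_j'=w_j^2-1$. Since $L=\sum_j(x-w_j)$, the formula $L=n(x-\rho)$ and \eqref{eq:SL} give
\begin{equation}\label{eq:Sw}
\rho=\frac1n\sum_jw_j,\qquad S_n=\sum_j(xw_j-w_j^2).
\end{equation}
In particular, $\delta=\frac1n\sum_j|w_j-\rho|^2>0$.

Put $\omega=\frac1n\sum_j(w_j-\rho)^2$. Then $|\omega|\le\delta$ and $S_n/n=x\rho-\rho^2-\omega$. Comparison with \eqref{eq:Srho} gives
\[
Mx\rho=n+2\nu+(n-1)\rho^2-\omega.
\]
Set $K=|n+2\nu+(n-1)\rho^2|$ and $K_0=M-(n-1)\delta$. Then $K\le K_0$ and
\[
K^2=K_0^2-4(n-1)(n+2\nu)(\Im\rho)^2.
\]
Since $M|\rho|\le K+\delta$, we obtain
\[
M^2(1-\delta)\le K^2+2K_0\delta+\delta^2
=\bigl(M-(n-2)\delta\bigr)^2-4(n-1)(n+2\nu)(\Im\rho)^2.
\]
The assertion follows because $M-2(n-2)=2\nu+3$.
\end{proof}

We can now establish the disk inclusion.

\begin{proof}[Proof of Theorem~\ref{thm:S}(i)]
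By continuity and the maximum modulus principle, it suffices to consider $|x|=1$ with $x\ne\pm1$. We use induction on $n$. Since $S_1=1-x^{-2}$, we have $|S_1-r|=|r-1+x^{-2}|\le r$, with strict inequality if $r>1$.

Let $n\ge2$ and assume that $|S_{n-1}-r|\le r$. Put
\[
m=n+2\nu-1,\qquad a=\frac{n+\nu-1}n,\qquad b=\frac{n+\nu}m,\qquad h=2r(\nu-1),
\]
and
\[
\alpha=\nu-ar=\frac{n-h}{2n},\qquad \beta=\nu-br=\frac{m+h}{2m}.
\]
Note that $\nu\ge3/2$, $h\ge1$ and $M=n+m$. Equation \eqref{eq:Srec} reads
\[
a(S_n-r)=\alpha-\beta\rho^2+b\rho^2(S_{n-1}-r).
\]
Thus $|S_n-r|<r$ will follow from
\begin{equation}\label{eq:goal}
|\alpha-\beta\rho^2|<ar-br|\rho|^2=\beta-\alpha+br\delta.
\end{equation}
The right side is positive. The square of the left side is
\[
(\beta-\alpha-\beta\delta)^2+4\alpha\beta(\Im\rho)^2.
\]
Moreover,
\[
br+\beta=\nu,\qquad br-\beta=\frac{(\nu-1)n}m,\qquad 2(\beta-\alpha)=\frac{hM}{nm}.
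\]
After squaring and multiplying by $nm$, inequality \eqref{eq:goal} therefore becomes
\begin{equation}\label{eq:goal2}
(n-h)(m+h)(\Im\rho)^2<\nu hM\delta+\nu(\nu-1)n^2\delta^2.
\end{equation}
Since $h\ge1$ and $m\ge n$, we have $(n-h)(m+h)\le(n-1)(m+1)=(n-1)(n+2\nu)$. By Lemma~\ref{lem:rho}, the left side of \eqref{eq:goal2} is at most
\[
\frac{2\nu+3}4M\delta+\frac{(n-2)^2}4\delta^2.
\]
Now $(2\nu+3)/4\le\nu\le\nu h$, $\nu(\nu-1)\ge3/4$ and $\delta>0$. This proves \eqref{eq:goal2} and completes the induction.
\end{proof}

To prove part (ii), we follow $S_n$ along the unit circle. Part (i), applied at $r+1$, will show that $S_n$ can meet the imaginary axis only above the origin. The differential equation \eqref{eq:Sode} will show that it cannot leave the right half-plane there.

\begin{proof}[Proof of Theorem~\ref{thm:S}(ii)]
The case $n=1$ is clear from $S_1=1-x^{-2}$, so let $n\ge2$. Put
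\[
T=2(r+1)-S_{n-1}^{(r+1)}.
\]
If $(r,n)=(0,2)$, then $T=1+x^{-2}$, and \eqref{eq:Sshift} gives $S_2^{(0)}(\pm i)=0$. Let $I=(0,\pi/2)$ in this case, and $I=(0,\pi/2]$ otherwise. By symmetry and the minimum principle for harmonic functions, it suffices to prove that
\[
F(\theta):=\Re S_n(e^{i\theta})>0\qquad(\theta\in I).
\]

First consider small $\theta>0$. At $x=e^{i\theta}$ we have $w_j=e^{-i\varphi_j}$ with real $\varphi_j=k_j\theta+O(\theta^2)$, where $k_j=(1+x_j)/(1-x_j)>0$. By \eqref{eq:Sw},
\[
F(\theta)=\sum_j\bigl(\cos(\varphi_j-\theta)-\cos2\varphi_j\bigr)
=\frac{\theta^2}2\sum_j(3k_j^2+2k_j-1)+O(\theta^3).
\]
The symmetry of the zeros gives $\prod_jk_j=1$, so $\sum_jk_j\ge n$. Hence $F(\theta)>0$ for small $\theta>0$.

Next let $x=e^{i\theta}$ with $\theta\in I$, and put
\[
\ell=\frac{xL}{x^2-1}=\sum_j\frac x{x-x_j}=\sum_j\frac1{1-x_j^2e^{-2i\theta}},
\]
where the last equality again uses the symmetry of the zeros. It shows that
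\begin{equation}\label{eq:ell}
\Re\ell>n/2,\qquad \Im\ell\le0.
\end{equation}
Part (i) gives $|T-(r+1)|\le r+1$. Its equality case and the choice of $I$ give $T\ne0$. Therefore $\Re(1/T)\ge1/(2\nu+1)$. Also $L\ne0$ by \eqref{eq:ell}, so $S_n\ne0$ by \eqref{eq:Sshift}. Equations \eqref{eq:Sshift} and \eqref{eq:SL} yield
\[
\frac\Lambda T=\frac{L^2}{(x^2-1)S_n}=\frac{\Lambda-2\nu\ell}{S_n}-\frac1{x^2-1}.
\]
Since $\Re\frac1{x^2-1}=-\frac12$ and $\Lambda\ge2\nu+1$, we conclude that
\begin{equation}\label{eq:key}
\Re\frac{\Lambda-2\nu\ell}{S_n}\ge\frac\Lambda{2\nu+1}-\frac12>0.
\end{equation}

Suppose now that $F$ has a zero in $I$, and let $\theta_0$ be the smallest one. Then $F'(\theta_0)\le0$. At $\theta_0$, write $S_n=i\tau$ with real $\tau\ne0$. Inequality \eqref{eq:key} becomes $-2\nu(\Im\ell)/\tau>0$, so $\tau>0$ by \eqref{eq:ell}. On the other hand, \eqref{eq:Sode} gives
\[
\frac d{d\theta}S_n(e^{i\theta})=2i(1-\nu)\frac{x^2}{x^2-1}S_n-2i\ell(S_n-\nu).
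\]
Taking real parts at $\theta_0$, and using $\Re\frac{x^2}{x^2-1}=\frac12$ and \eqref{eq:ell}, we find
\[
F'(\theta_0)=\tau(2\Re\ell+\nu-1)-2\nu\Im\ell>0.
\]
This contradiction shows that $F>0$ on $I$.
\end{proof}

It remains to return to the variable $z$.

\begin{proof}[Proof of Theorem~\ref{thm:N}]
Let $r\ge0$ and $x=(1+z)/(1-z)$. This map sends $\HH$ onto the set $|x|\ge1$, $x\ne\pm1$, including $\infty$, and it fixes $\pm i$. Comparing \eqref{eq:N} with \eqref{eq:G1} gives the known relation
\[
N_{n+1}^{(r)}(z)=z(1-z)^nG_n(x),\qquad n\ge0;
\]
see \cite{AMV,DNZ}. Hence no $N_n^{(r)}$ vanishes on $\HH$, and
\[
\Q_1(N^{(r)};z)=1+\frac1z,\qquad
\Q_{n+1}(N^{(r)};z)=1+\frac{S_n(x)}{n(n+2\nu)}\quad(n\ge1).
\]
By Theorem~\ref{thm:S}(ii), all these quotients have modulus greater than $1$ on $\HH$, except that $\Q_3(N^{(0)};\pm i)=1$. Parts (i) and (ii) follow from Proposition~\ref{prop:GL}.

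For (iii), put $v=4z/(1+z)^2$. From \eqref{eq:N} we find $N_2^{(r)}=z(1+z)$ and
\[
N_3^{(r)}=z(1+z)^2\Bigl(1+\frac v{2r+2}\Bigr),\qquad
N_4^{(r)}=z(1+z)^3\Bigl(1+\frac{3v}{2r+2}\Bigr).
\]
Consequently,
\[
\T_{(4,2),(3,3)}(N^{(r)};z)=-\frac{2z^3}{r+1}\Bigl(z^2+\frac{2r}{r+1}z+1\Bigr).
\]
The nonzero coefficients of a weakly Hurwitz stable polynomial all have the same sign, so this expression is not weakly Hurwitz stable for $-1<r<0$.

Finally, let $r<-1$. Induction in \eqref{eq:N} gives
\[
N_{n+1}^{(r)}(z)=z+\frac{n(n+r)}{r+1}z^2+O(z^3).
\]
For $n>-r$ these two coefficients have opposite signs. Therefore $\T_{(n+1,2),(n+1,1,1)}(N^{(r)};z)=-zN_{n+1}^{(r)}(z)$ is not weakly Hurwitz stable.
\end{proof}

Theorem~\ref{thm:S}(i) also gives the following sharpening of \cite[Theorem 1.1]{DNZ}. It replaces the unit disk in \eqref{eq:DNZ} by a disk whose radius is $O(n^{-2})$ for fixed $\nu$.

\begin{cor}\label{cor:DNZ}
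For $\nu\ge3/2$, $n\ge1$ and $|x|\ge1$, the quotient $C_{n-1}^{(\nu)}(x)C_{n+1}^{(\nu)}(x)/C_n^{(\nu)}(x)^2$ lies in the closed disk with diameter
\[
\left[\frac{n(n+2\nu)}{(n+1)(n+2\nu-1)},\,1\right].
\]
In particular, \eqref{eq:DNZ} holds, with equality only for $n=1$, $\nu=3/2$ and $x=\pm i$.
\end{cor}

\begin{proof}
Since $C_n^{(\nu)}(1)=\binom{n+2\nu-1}{n}$ and $(n+1)(n+2\nu-1)=\Lambda+2r$, the quotient equals $(\Lambda+S_n)/(\Lambda+2r)$. The inclusion follows from Theorem~\ref{thm:S}(i) and $S_n(\pm1)=0$. Equality in \eqref{eq:DNZ} means $S_n=2r$, which forces $r=n=1$ and $x^2=-1$.
\end{proof}

\begin{rem}
The right half-plane in Theorem~\ref{thm:N} cannot be replaced by a wider sector. For every $r$, we have $\T_{(2^d),(1^{2d})}(N^{(r)};z)=z^d\bigl(z^d-(1+z)^d\bigr)$. For $d\ge2$ this vanishes at $-\frac12\pm\frac i2\cot\frac\pi d$, and the arguments of these points tend to $\pm\pi/2$.
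\end{rem}

\end{document}
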